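\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\pbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Stabilization in $H^\infty_\R(\D)$ without Carleson Contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of B.~D.~Wick. Let $f_1,f_2$ lie in the unit ball of $H^\infty_\R(\D)$, with $|f_1|+|f_2|\geq\delta>0$, and let $f_1$ keep one sign at the real points where $|f_2|<\epsilon$. Then
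$$
f_1g_1+f_2g_2=1
$$
has a solution for which $g_1,g_1^{-1},g_2$ belong to $H^\infty_\R(\D)$ and have norms at most $C(\delta,\epsilon)$. The Carleson contours and slits of the original argument are replaced by Green's formula and the Hahn--Banach theorem. Treil's theorem on the stable rank of $H^\infty(\D)$ is not used, and the same argument proves it too.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\noindent
\begin{tabular}{@{}lp{0.78\textwidth}@{}}
$\D$, $\T$ & the open unit disc and its boundary;\\[3pt]
$B(a,r)$ & the open disc with center $a$ and radius $r$;\\[3pt]
$dA$ & area measure $dx\,dy$;\\[3pt]
$\p$, $\pbar$ & $\frac12(\p_x-i\p_y)$ and $\frac12(\p_x+i\p_y)$, in the sense of distributions;\\[3pt]
$\norm{\cdot}_p$ & the norm of the Hardy space $H^p(\D)$, with $\norm{1}_p=1$;\\[3pt]
$F^\dagger$ & $F^\dagger(z):=\overline{F(\overline z)}$; we call $F$ \emph{real symmetric} if $F^\dagger=F$;\\[3pt]
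$H^\infty_\R(\D)$ & the real symmetric functions in $H^\infty(\D)$;\\[3pt]
$C$ & an absolute constant, not always the same one.
\end{tabular}

\setcounter{section}{-1}
\section{Introduction and Main Results}

A commutative unital ring has \emph{stable rank one}, in the sense of Bass \cite{Bass}, if every solvable equation $f_1g_1+f_2g_2=1$ has a solution with $g_1$ invertible. The disc algebra has this property, by work of Jones, Marshall and Wolff \cite{JMW} and of Corach and Su\'arez \cite{CS}. In $H^\infty(\D)$, Carleson's Corona Theorem \cite{Carleson} says that the equation is solvable exactly when $|f_1|+|f_2|$ is bounded away from zero. Treil showed that $g_1$ can then be made invertible, with bounds.

\begin{thm}[S. Treil, \cite{Treil}]
\label{treil}
If $f_1,f_2$ lie in the closed unit ball of $H^\infty(\D)$ and $|f_1|+|f_2|\geq\delta>0$ on $\D$, then $f_1g_1+f_2g_2=1$ has a solution for which $g_1,g_1^{-1},g_2\in H^\infty(\D)$, with norms bounded in terms of $\delta$ alone.
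\end{thm}

In Control Theory this amounts to stabilizing a plant by a stable controller. Transfer functions there have real coefficients, which leads to the algebra $H^\infty_\R(\D)$ and to an obstruction. An invertible $g_1\in H^\infty_\R(\D)$ has one sign on $(-1,1)$, and $f_1g_1=1-f_2g_2$ is positive at the real points where $|f_2|$ is small. So $f_1$ must have one sign at those points. Wick proved that there is no other obstruction; the statement below is that of the corrected version of \cite{Wick}.

\begin{thm}[B. D. Wick, \cite{Wick}]
\label{main}
Let $\delta,\epsilon>0$, and let $f_1,f_2\in H^\infty_\R(\D)$ satisfy $\norm{f_1}_\infty,\norm{f_2}_\infty\leq1$ and
$$
|f_1(z)|+|f_2(z)|\geq\delta\quad\forall z\in\D.
$$
If $f_1$ is of one sign on $\{x\in(-1,1):|f_2(x)|<\epsilon\}$, then
$$
f_1(z)g_1(z)+f_2(z)g_2(z)=1\quad\forall z\in\D
$$
for some $g_1,g_2$ with $g_1,g_1^{-1},g_2\in H^\infty_\R(\D)$ and
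$$
\norm{g_1}_\infty,\ \norm{g_1^{-1}}_\infty,\ \norm{g_2}_\infty\leq C(\delta,\epsilon).
$$
\end{thm}

This paper gives a short, direct proof of Theorem \ref{main}, with
$$
C(\delta,\epsilon)=\exp\left(C\min\{\delta,\epsilon\}^{-6}\right).
$$

The proofs in \cite{Treil} and \cite{Wick} reduce to finite Blaschke products, enclose the zeros of $f_1$ in Carleson contours, and cut along slits to define a logarithm. In \cite{Wick}, regions with an odd number of real zeros must also be paired. Mortini and Wick \cite{MW} derived special cases of Theorem \ref{main} from Theorem \ref{treil}, and Mortini \cite{Mortini} later gave a short proof of Wick's reducibility result. To the best of our knowledge, every earlier proof either repeats Treil's construction or quotes a result that rests on it.

From Treil and Wick we keep the plan of building a correcting function $V$ with bounded real part and then solving a $\pbar$-equation. The use of a $\pbar$-equation to repair a logarithm goes back to \cite{JMW}, and we symmetrize as in \cite{Wick}. What is new is the construction of $V$. We write down $\re V$ and obtain $\im V$ by duality from one elementary inequality, Lemma \ref{key}. No Blaschke products, stopping times, contours or slits appear, and the sign condition is needed only to choose the argument of a locally constant function. We use neither Theorem \ref{treil}, nor the Corona Theorem, nor Carleson's interpolation theorem. The textbook facts about Hardy spaces that we do use are listed in Section \ref{dbarsection}.

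\section{Idea of the Proof}
\label{idea}

In this section we state two propositions and deduce Theorem \ref{main} from them. A positive measure $\mu$ on $\D$ is a \emph{Carleson measure of intensity at most $K$} if $\mu(\D\cap B(\zeta,r))\leq Kr$ for all $\zeta\in\T$ and $r>0$.

The first proposition, proved in Sections \ref{construction} and \ref{verification}, supplies the correcting function. It involves no sign condition.

\begin{prop}
\label{correcting}
Let $f_1,f_2$ be analytic near $\cD$, with $|f_1|,|f_2|\leq1$ and $|f_1|+|f_2|\geq5\eta>0$ on $\D$. Put
$$
\cO:=\{z\in\D:|f_2(z)|<\eta\}.
$$
There is a Lipschitz function $V$ on $\cD$ such that:
\begin{itemize}
\item[(i)] $|\re V|\leq C+\log(1/\eta)$ on $\cD$;
\item[(ii)] on $\cO$, the function $V$ is analytic and $\re V=\log|f_1|$;
\item[(iii)] $|\pbar V|\,dA$ is a Carleson measure of intensity at most $C\eta^{-5}$;
\item[(iv)] $V$ is real symmetric if $f_1$ and $f_2$ are.
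\end{itemize}
\end{prop}

The second combines the two classical criteria for solving a $\pbar$-equation with bounded boundary values. Its proof is recalled in Section \ref{dbarsection}.

\begin{prop}
\label{dbar}
Let $f\in H^\infty(\D)$ with $\norm{f}_\infty\leq1$, and let $\psi=\psi_1+\psi_2$ on $\D$, where:
\begin{itemize}
\item[(a)] $\psi_1$ is bounded and measurable, and $|\psi_1|\,dA$ is a Carleson measure of intensity at most $K$;
\item[(b)] $\psi_2$ is Lipschitz, $|\psi_2|\leq K|f'|$, and $|\p\psi_2|\leq K|f'|^2$.
\end{itemize}
Then some continuous function $v$ on $\cD$ satisfies $\pbar v=\psi$ in $\D$ and $|v|\leq CK$ on $\T$. If $\psi$ is real symmetric, $v$ can be chosen real symmetric.
\end{prop}

Lipschitz constants do not enter any of the estimates.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eta:=\min\{\delta/5,\epsilon\}$, so that $\eta\leq2/5$. We may suppose that the sign of $f_1$ in the hypothesis is positive. We may also suppose that $f_2\not\equiv0$, since otherwise $g_1=1/f_1$, $g_2=0$ is a solution. The dilations $f_j(rz)$, $0<r<1$, satisfy the hypotheses with the same $\delta$ and $\epsilon$, and Montel's theorem lets us pass to the limit $r\to1$ in the conclusion. Hence we may take $f_1,f_2$ analytic near $\cD$. Let $\cO$ and $V$ be as in Proposition \ref{correcting}.

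\smallskip
\emph{Step 1: a logarithm of $f_1$ where $f_2$ is small.}
On $\cO$ the function $\lambda:=f_1e^{-V}$ is analytic and of modulus one, hence locally constant. It is also real symmetric. At a real point $x\in\cO$ we have $f_1(x)>0$ and $V(x)\in\R$, so $\lambda=1$ near $x$. Define $c:\cO\to[-\pi,\pi]$ by
$$
c(z):=\operatorname{Arg}\lambda(z)\ \text{ if }\im z\geq0,\qquad c(z):=-c(\overline z)\ \text{ if }\im z<0,
$$
where $\operatorname{Arg}$ takes values in $(-\pi,\pi]$. Since $c$ vanishes near $\cO\cap\R$, it is locally constant on all of $\cO$. Moreover, $ic$ is real symmetric and $e^{ic}=\lambda$.

Fix a real radial $\chi_0\in C_c^\infty(\D)$ equal to $1$ on $B(0,1/2)$, and let $\chi(\xi):=\chi_0(\xi/\eta)$. Set $c:=0$ off $\cO$ and
$$
W:=V+ic\,\chi(f_2).
$$
The function $\chi(f_2)$ vanishes near each point of $\D\setminus\cO$. So the added term is smooth on $\D$ with bounded gradient, and $W$ extends to a Lipschitz function on $\cD$. It is real symmetric, $\re W=\re V$, and
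\begin{equation}
\label{log}
e^W=f_1\quad\text{on }\{z\in\cD:|f_2(z)|<\eta/2\}.
\end{equation}

\smallskip
\emph{Step 2: making $W$ analytic.}
Let $\tau(\xi):=\pbar\chi(\xi)/\xi$. This is a smooth function, compactly supported in $\{0<|\xi|<\eta\}$. We have $\pbar W=f_2\psi$ with $\psi=\psi_1+\psi_2$, where
$$
\psi_1:=\begin{cases}0&\text{on }\cO,\\ \pbar V/f_2&\text{on }\D\setminus\cO,\end{cases}
\qquad\qquad
\psi_2:=ic\,\tau(f_2)\,\overline{f_2'}.
$$
The function $\psi_1$ is bounded, and $|\psi_1|\,dA$ has intensity at most $C\eta^{-6}$ by (iii). The function $\psi_2$ is smooth on $\D$ with bounded gradient, and
$$
|\psi_2|\leq C\eta^{-2}|f_2'|,\qquad
|\p\psi_2|=|c\,(\p\tau)(f_2)|\,|f_2'|^2\leq C\eta^{-3}|f_2'|^2.
$$
By the chain rule $\pbar(F^\dagger)=(\pbar F)^\dagger$, so $\psi$ is real symmetric. Proposition \ref{dbar} now gives a real symmetric $v$, continuous on $\cD$, with $\pbar v=\psi$ and $|v|\leq C\eta^{-6}$ on $\T$. The function
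$$
h:=W-f_2v
$$
is real symmetric and continuous on $\cD$. Since $\pbar h=0$, it is analytic in $\D$ by Weyl's lemma. By (i), $|\re h|\leq C\eta^{-6}$ on $\T$, and therefore on $\D$.

\smallskip
\emph{Step 3: the solution.}
Put
$$
g_1:=e^{-h},\qquad g_2:=\frac{1-f_1g_1}{f_2}.
$$
Both are real symmetric, $f_1g_1+f_2g_2=1$, and $|g_1^{\pm1}|\leq\exp(C\eta^{-6})$. At points of $\cD$ where $|f_2|\geq\eta/2$ we have $|g_2|\leq2(1+|g_1|)/\eta$. Where $0<|f_2|<\eta/2$, equation \eqref{log} gives
$$
g_2=\frac{1-e^{f_2v}}{f_2}=-v\int_0^1e^{tf_2v}\,dt.
$$
Thus $g_2$ extends continuously to $\cD$, and its singularities in $\D$ are removable. The two cases together give $|g_2|\leq\exp(C\eta^{-6})$ on $\T$, and the maximum principle gives the same bound on $\D$.
\end{proof}

\begin{rem}
To prove Theorem \ref{treil}, take $\eta:=\delta/5$, put $c:=\operatorname{Arg}\lambda$ on all of $\cO$, and omit every reference to symmetry and signs.
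\end{rem}

\section{\texorpdfstring{Bounded Solutions to the $\pbar$-Equation}{Bounded Solutions to the d-bar Equation}}
\label{dbarsection}

Nothing in this section is new. Condition (a) of Proposition \ref{dbar} is the criterion of Carleson and H\"ormander \cite{Carleson,Hormander}, and condition (b) is Wolff's; see \cite[Chapter VIII]{Garnett}. Write $d\nu:=\log(1/|z|)\,dA$. We need the following facts, which can be found in \cite[Chapters II, IV and VI]{Garnett}.

\begin{itemize}
\item[(F1)] (Carleson embedding.) If $\mu$ is a Carleson measure of intensity at most $K$, then $\int|k|^p\,d\mu\leq CK\norm{k}_p^p$ for $k\in H^p(\D)$, $p=1,2$.
\item[(F2)] (Littlewood--Paley estimates.) If $k\in H^2(\D)$, then $\int|k'|^2\,d\nu\leq C\norm{k}_2^2$. If $f\in H^\infty(\D)$ and $\norm{f}_\infty\leq1$, then $|f'|^2\,d\nu$ is a Carleson measure of intensity at most $C$. So is the smaller measure $|f'|^2(1-|z|)\,dA$.
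\item[(F3)] (Riesz factorization.) Each function in the closed unit ball of $H^1(\D)$ is a product of two functions in the closed unit ball of $H^2(\D)$.
\item[(F4)] (Duality, from the F. and M. Riesz theorem.) The uniform distance from $v_0\in C(\T)$ to the disc algebra is the supremum of $\left|\frac1{2\pi i}\int_\T v_0k\,dz\right|$ over analytic polynomials $k$ with $\norm{k}_1\leq1$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{dbar}]
As $\psi$ is bounded, its Cauchy transform
$$
v_0(z):=\frac1\pi\int_\D\frac{\psi(a)}{z-a}\,dA(a)
$$
is continuous on $\C$, and $\pbar v_0=\psi$ in $\D$. We may subtract any function in the disc algebra from $v_0$. For a polynomial $k$, Fubini's theorem and Cauchy's formula give
$$
\frac1{2\pi i}\int_\T v_0k\,dz=\frac1\pi\int_\D\psi k\,dA.
$$
By (F4) it is enough to bound this by $CK$ when $\norm{k}_1\leq1$.

For $\psi_1$ the bound is (F1). For $\psi_2$, use (F3) to write $zk=k_1k_2$ with $\norm{k_j}_2\leq1$. The function $\log(1/|z|)$ vanishes on $\T$ and $\p\log(1/|z|)=-1/(2z)$, so integration by parts gives
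\begin{align*}
\left|\int_\D\psi_2k\,dA\right|
&=2\left|\int_\D\p(\psi_2k_1k_2)\,d\nu\right|\\
&\leq2K\int_\D\left(|f'k_1||f'k_2|+|f'k_1||k_2'|+|k_1'||f'k_2|\right)d\nu.
\end{align*}
By (F1) and (F2), the functions $f'k_j$ and $k_j'$ have norm at most $C$ in $L^2(\nu)$. The Cauchy--Schwarz inequality now gives the bound $CK$.

If $\psi^\dagger=\psi$, replace the resulting solution $v$ by $(v+v^\dagger)/2$.
\end{proof}

\section{Main Construction}
\label{construction}

We turn to Proposition \ref{correcting}, and keep its hypotheses and notation from here on.

\subsection{An Inequality that Avoids the Set \texorpdfstring{$\cO$}{O}}

The value at $a$ of a test function is controlled by the integral of its gradient against $1/|z-a|$. The next lemma says that, if $|f_2(a)|$ is not small, one may discard both the set $\cO$ and the points far from $a$. It takes the place of the slits and of Hall's Lemma in \cite{Treil,Wick}.

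\begin{lm}
\label{key}
For $a\in\D$, let
$$
\Omega_a:=\{z\in\D\setminus\cO:\ \eta|z-a|<1-|a|\}.
$$
If $|f_2(a)|\geq4\eta$, then every real $U\in C_c^\infty(\D)$ satisfies
$$
|U(a)|\leq\frac1\eta\int_{\Omega_a}\frac{|\nabla U(z)|}{|z-a|}\,dA(z).
$$
\end{lm}

\begin{proof}
Choose a smooth convex function $\beta$ on $\R$ with $\beta=0$ on $(-\infty,\eta]$, $0\leq\beta'\leq1$ and $\beta(2\eta)\geq\eta/2$. Put
$$
F(z):=f_2(z)\frac{1-|a|}{1-\overline az},\qquad
\varphi:=\beta(|F|),\qquad
G(z):=\log\left|\frac{1-\overline az}{z-a}\right|.
$$
The function $\varphi$ is smooth and subharmonic. Since $|F(a)|\geq2\eta$, we have $\varphi(a)\geq\eta/2$. On $\D$ we have $|F|\leq|f_2|\leq 1$ and $|z-a|\leq|1-\overline az|$, so $|F|\leq\eta$ off $\Omega_a$. Hence $\varphi$ and $\nabla\varphi$ vanish off $\Omega_a$.

Next, $0\leq\varphi\leq1$ and $|\nabla G|\leq2/|z-a|$. The Schwarz--Pick lemma gives $|\nabla\varphi|\leq|F'|\leq1/(1-|z|^2)$. From $\log t\leq t-1$ and the identity $1-\overline az=1-|z|^2+z(\overline z-\overline a)$ we get $0\leq G\leq(1-|z|^2)/|z-a|$. Altogether,
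\begin{equation}
\label{field}
|\varphi\nabla G-G\nabla\varphi|\leq\frac{3}{|z-a|}\,\mathbf 1_{\Omega_a}.
\end{equation}

Let $P\in C_c^\infty(\D)$ be non-negative. Since $-\Delta G$ is the point mass $2\pi$ at $a$, and $\Delta\varphi\geq0$,
\begin{gather*}
2\pi P(a)\varphi(a)=\int_\D\nabla(P\varphi)\cdot\nabla G\,dA,\\
0\leq\int_\D PG\,\Delta\varphi\,dA=-\int_\D\nabla(PG)\cdot\nabla\varphi\,dA.
\end{gather*}
When we add these, the terms $P\,\nabla\varphi\cdot\nabla G$ cancel. With \eqref{field} we obtain
$$
\pi\eta P(a)\leq\int_\D\nabla P\cdot(\varphi\nabla G-G\nabla\varphi)\,dA
\leq3\int_{\Omega_a}\frac{|\nabla P|}{|z-a|}\,dA.
$$
Take $P:=\sqrt{U^2+t^2}-t$, for which $|\nabla P|\leq|\nabla U|$, and let $t\downarrow0$.
\end{proof}

\subsection{The Real Part of \texorpdfstring{$V$}{V}}

Fix a smooth real function $\rho$ on $\C$ with $\rho(\xi)=\log|\xi|$ for $|\xi|\geq1$, and set
$$
u:=\log\eta+\rho(f_1/\eta).
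$$
Then $u$ is smooth near $\cD$, $|u|\leq C+\log(1/\eta)$ on $\cD$, and $u=\log|f_1|$ where $|f_1|\geq\eta$. Since $\Delta u=\eta^{-2}(\Delta\rho)(f_1/\eta)\,|f_1'|^2$, we have
\begin{equation}
\label{laplacian}
|\Delta u(a)|\leq C\eta^{-2}|f_1'(a)|^2\leq\frac{C\eta^{-2}}{(1-|a|)^2}\quad\forall a\in\D.
\end{equation}
If $\Delta u(a)\neq0$, then $|f_1(a)|<\eta$ and so $|f_2(a)|\geq4\eta$. Lemma \ref{key} therefore applies at each such point. Integrating it against $|\Delta u(a)|\,dA(a)$ gives, for all real $U\in C_c^\infty(\D)$,
\begin{equation}
\label{dual}
\left|\int_\D\nabla U\cdot\nabla u\,dA\right|
=\left|\int_\D U\Delta u\,dA\right|
\leq\int_\D|\nabla U|\,w\,dA,
\end{equation}
where
$$
w(z):=\frac1\eta\int_\D\frac{\mathbf 1_{\Omega_a}(z)}{|z-a|}\,|\Delta u(a)|\,dA(a).
$$
The weight $w$ vanishes on $\cO$, and it is bounded because $\Delta u$ is.

\subsection{The Imaginary Part of \texorpdfstring{$V$}{V}}

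We now pass from an inequality for gradients to a vector field with prescribed divergence. This use of duality is standard; compare \cite{Strang} and \cite{BB}.

By \eqref{dual}, the rule
$$
w\nabla U\longmapsto\int_\D\nabla U\cdot\nabla u\,dA
$$
is a well defined linear functional of norm at most one on a subspace of $L^1(\D;\R^2)$. By the Hahn--Banach theorem it is represented by a measurable field $Y=(Y_1,Y_2)$ with $|Y|\leq1$. Thus
$$
\int_\D\nabla U\cdot(\nabla u-wY)\,dA=0\quad\forall U\in C_c^\infty(\D).
$$
In other words, the bounded field $\nabla u-wY$ is divergence free. Hence
$$
\nabla u-wY=(\theta_y,-\theta_x)
$$
for a real Lipschitz function $\theta$ on $\cD$. (Mollify the field, apply the Poincar\'e lemma on smaller discs with the normalization $\theta(0)=0$, and pass to a limit by the Arzel\`a--Ascoli theorem.) We define
$$
V:=u+i\theta.
$$
Then $2\pbar V=(u_x-\theta_y)+i(u_y+\theta_x)=w\,(Y_1+iY_2)$, and so
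\begin{equation}
\label{dbarV}
|\pbar V|\leq w\quad\text{almost everywhere in }\D.
\end{equation}

\section{\texorpdfstring{Verification of the Properties of $V$}{Verification of the Properties of V}}
\label{verification}

Property (i) is the bound on $u$. On $\cO$ we have $w=0$, so $V$ is analytic there by \eqref{dbarV} and Weyl's lemma. Also $|f_1|>4\eta$ on $\cO$, so $u=\log|f_1|$ there. This proves (ii).

For (iii), fix $\zeta\in\T$ and $r>0$, and let $S:=\D\cap B(\zeta,r)$. By \eqref{dbarV} it suffices to estimate
$$
\int_Sw\,dA=\frac1\eta\int_S\int_\D\frac{\mathbf 1_{\Omega_a}(z)}{|z-a|}\,|\Delta u(a)|\,dA(a)\,dA(z)=I_1+I_2,
$$
where $I_1$ comes from the pairs with $|z-a|\leq r$ and $I_2$ from the rest.

In $I_1$ we have $a\in B(\zeta,2r)$, and we integrate in $z$ first. Since $\int_{\Omega_a}|z-a|^{-1}\,dA(z)\leq2\pi(1-|a|)/\eta$, estimate \eqref{laplacian} and (F2) give
$$
I_1\leq C\eta^{-4}\int_{\D\cap B(\zeta,2r)}|f_1'(a)|^2(1-|a|)\,dA(a)\leq C\eta^{-4}r.
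$$
In $I_2$ we integrate in $a$ first. If $z\in\Omega_a$, then $1-|a|>\eta|z-a|$, so \eqref{laplacian} gives $|\Delta u(a)|\leq C\eta^{-4}|z-a|^{-2}$. Therefore
$$
I_2\leq C\eta^{-5}\int_S\int_{|a-z|>r}\frac{dA(a)}{|z-a|^3}\,dA(z)
\leq C\eta^{-5}\cdot\pi r^2\cdot\frac{2\pi}{r}.
$$
Hence $I_1+I_2\leq C\eta^{-5}r$, which is (iii).

Finally, if $f_1$ and $f_2$ are real symmetric, then $\cO$ and $|f_1|$ are invariant under $z\mapsto\overline z$. So $V^\dagger$ satisfies (i)--(iii) as well, and $(V+V^\dagger)/2$ satisfies (i)--(iv). This completes the proof of Proposition \ref{correcting}, and with it the proof of Theorem \ref{main}. \qed

\end{document}
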